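\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Elementary bounds for averages over curves]
{An elementary proof of the maximal theorem for averages over curves in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pramanik and Seeger on
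maximal averages over dilates of a curve of finite type $n$ in $\R^3$, in its
full range $p>\max\{n,4\}$. Wolff's cone inequality is replaced by an
orthogonality argument in space-time, based on Newton's identities in two and
three variables. A supplement obtains their endpoint Sobolev estimate by
similar means.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

A curve $\gamma:I\to\R^3$, defined on a compact interval, has \emph{finite type}
if for some $n$ the vectors $\gamma'(s),\dots,\gamma^{(n)}(s)$ span $\R^3$ at
every $s\in I$. The least such $n$ is its \emph{maximal type}. Thus $n\ge3$, and
$n=3$ means that curvature and torsion vanish nowhere. Given a smooth cutoff
$\chi$ with support interior to $I$, put
\[
\cA_tf(x)=\int f(x-t\gamma(s))\chi(s)\,ds,\qquad
\cM f(x)=\sup_{t>0}|\cA_tf(x)|.
\]

Answering a question of Christ, Pramanik and Seeger \cite[Theorem 1.2]{PS}
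showed that $\cM$ is bounded on $L^p$ if $\gamma\in C^{n+5}$ and
$p>\max\{n,(p_W+2)/2\}$. Here $p_W$ is the exponent above which one has Wolff's
inequality
\begin{equation}\label{wolff}
\Big\|\sum_\nu F_\nu\Big\|_p\le C_\eps N^{1-\frac4p+\eps}
\Big(\sum_\nu\|F_\nu\|_p^p\Big)^{1/p}
\end{equation}
for functions with Fourier supports in separated $1\times N^{-1}\times N^{-2}$
plates along the light cone. Wolff \cite{W} proved $6\le p_W\le74$, and Bourgain
and Demeter \cite{BD} proved $p_W=6$. The following statement therefore contains
the maximal theorem of \cite{PS} in its strongest form.

\begin{thm}\label{maximal}
If $\gamma\in C^{n+1}(I)$ has maximal type $n$, then $\cM$ is bounded on
$L^p(\R^3)$ for $p>\max\{n,4\}$.
\end{thm}

For smooth curves with $n=3$ the optimal range is $p>3$, by work of Ko, Lee and
Oh \cite{KLO1} and of Beltran, Guo, Hickman and Seeger \cite{BGHS1}; we do not
recover this later improvement. Both papers use multilinear restriction
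estimates. Other proofs, which extend to higher dimensions, use the decoupling
theorem of \cite{BDG} or wave envelope estimates; see \cite{KLO2}, \cite{GMO},
\cite{GOS}. Every earlier proof known to us, for any finite $p$, depends on one
of these theorems or on \eqref{wolff}.

Our purpose is to show that none of them is needed for Theorem \ref{maximal}.
Beyond calculus and basic Fourier analysis, the proof uses only Riesz--Thorin
interpolation, the Hardy--Littlewood maximal theorem and Newton's identities.
As in \cite{MSS} and \cite{PS}, it passes through local smoothing. The next
result includes the frequency localized form of \cite[Theorem 1.4]{PS}, with
$p_W=6$.

\begin{thm}\label{smoothing}
Let $\gamma\in C^4(I)$ have maximal type $3$, let $2\le p<\infty$, and let
\[
\alpha<\alpha(p):=\min\Big\{\frac16+\frac1{3p},\,\frac4{3p}\Big\}.
\]
If $\lambda\ge1$ and $\widehat f$ is supported in
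$\{\lambda/2\le|\xi|\le2\lambda\}$, then
\[
\Big(\int_1^2\|\cA_tf\|_p^p\,dt\Big)^{1/p}\le C\lambda^{-\alpha}\|f\|_p .
\]
\end{thm}

Note that $\alpha(p)>1/p$ exactly when $p>4$.

The reason that \eqref{wolff} can be avoided is the following. For fixed $t$,
the most singular frequencies of $\cA_tf$ lie near a cone over a \emph{plane}
curve. Orthogonality for such a cone reaches only $L^4$, which just fails to
bound $\cM$. If the Fourier transform is taken in $t$ as well, they lie near a
cone over a \emph{space} curve. There orthogonality reaches $L^6$, because three
numbers are determined by their first three power sums. It yields the factor
$N^{1/3+\eps}$, which is the factor in \eqref{wolff} for $p=6$. For the less
singular frequencies, orthogonality in $L^4$ is enough.

One more counting argument gives the remaining theorem of \cite{PS}, their
Theorem 1.1, again without \eqref{wolff}.

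\begin{thm}\label{sobolev}
If $\gamma\in C^{n+1}(I)$ has maximal type $n$ and $\max\{n,4\}<p<\infty$, then
$\cA_1$ is bounded from $L^p$ to the Sobolev space $L^p_{1/p}$.
\end{thm}

The individual ideas have precedents. Orthogonality in $L^4$ goes back to
Fefferman \cite{F} and C\'ordoba \cite{C}; for its $L^{2m}$ version for curves in
$\R^m$ see \cite{GGPRY} and \cite{CHLMRY}. We pass from curves to cones by the
iteration of \cite[\S2]{PS}, combined with a radial localization as in
\cite{BD}. The cone in space-time is used in \cite{BGHS1} and \cite{KLO2}.
Closest to our argument is \cite{KLO2}, which applies stronger forms of
Proposition \ref{orth}, deduced in \cite{BGHS2} from \cite{BDG}. The rescaling
for finite type curves is that of \cite{PS}. What we add is the observation that
the elementary exponents already give the whole theorem, together with a
decomposition for which the kernel bounds are immediate and there are no error
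terms.

\medskip

\noindent\emph{Structure of the paper.}
The orthogonality inequality is in \S\ref{orthsec}. Theorem \ref{smoothing} is
proved in \S\ref{smoothsec} and Theorem \ref{maximal} in \S\ref{maxsec}. The
supplementary \S\ref{sobsec}, which is not used elsewhere, proves Theorem
\ref{sobolev}.

\medskip

\noindent\emph{Notation.}
Operator bounds are proved for Schwartz functions. The \emph{spectrum} of $F$ is
the support of $\widehat F$. We write $\cD(h)$ for the family of closed dyadic
subintervals of $[0,1]$ whose length is the largest power of two not exceeding
$\min\{h,1\}$. Fix $\omega_0\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and
put $\omega_j(y)=\omega_0(2^{-j}y)-\omega_0(2^{1-j}y)$ for $j\ge1$. Fourier
inversion on the line gives the following fact.
\begin{itemize}
\item[$(*)$] If $\psi\in C_0^\infty(\R)$ and $\ell:\R^d\to\R$ is affine, then
$\psi\circ\ell$ is the Fourier transform of a measure of total variation at most
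$C_\psi$, independently of $\ell$.
\end{itemize}

\section{A substitute for Wolff's inequality}\label{orthsec}

Let $m\in\{2,3\}$ and $B\ge1$. Let $G:[0,1]\to\R^d$ be any $C^{m+1}$ map, and put
$\phi_\zeta(s)=\inn{G(s)}{\zeta}$. For a closed interval $J\subset[0,1]$, the
\emph{plate} $\Theta_m(J)$ consists of all $\zeta\in\R^d$ such that
$\|\phi_\zeta^{(m+1)}\|_\infty\le B$ and, for some $\sigma\in J$,
\begin{equation}\label{plate}
|\phi_\zeta^{(j)}(\sigma)|\le B|J|^{m-j}\quad(0\le j<m),\qquad
B^{-1}\le|\phi_\zeta^{(m)}(\sigma)|\le B.
\end{equation}
In other words, $\phi_\zeta$ has an approximate zero of order $m$ in $J$.

\begin{proposition}\label{orth}
Let $N\ge1$ be a power of two. For $J\in\cD(1/N)$ let
$F_J\in L^2\cap L^\infty(\R^d)$ have spectrum in $\Theta_m(J)$. Then for
$\eps>0$
\[
\Big\|\sum_JF_J\Big\|_{2m}^{2m}\le C(\eps,B)\,N^{m-1+\eps}
\sum_J\|F_J\|_{2m}^{2m}.
\]
\end{proposition}

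\begin{proof}
We use two powers of two: a large $K$ depending on $\eps$, and a small
$\eta\le1/K$ depending on $K$ and $B$. Constants depending on $\eta$ are
harmless as long as they are not iterated. In particular, by H\"older's
inequality we may suppose $N\ge\eta^{-2}$.

\smallskip
\noindent\emph{Step 1: freezing the leading coefficient.}
By H\"older's inequality we may assume that all $J$ with $F_J\ne0$ lie in a
single $V_0\in\cD(\eta)$. Pick $s_0\in V_0$ and $\psi\in C_0^\infty((-1,1))$ with
$\sum_{l\in\Z}\psi(\cdot-l)=1$. Split the $F_J$ by the multipliers
$\psi(\eta^{-1}\phi_\zeta^{(m)}(s_0)-l)$. These are uniformly bounded on every
$L^p$ by $(*)$, and only $O(B/\eta)$ values of $l$ occur. We may thus assume that
there is one number $c$ with
\begin{equation}\label{frozen}
|\phi_\zeta^{(m)}(s)-c|\le2B\eta
\end{equation}
for all $s\in V_0$ and all $\zeta$ in any of the spectra. For small $\eta$,
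\eqref{plate} gives $|c|\ge1/(2B)$.

\smallskip
\noindent\emph{Step 2: Taylor expansion.}
For dyadic $V\subset V_0$ write $F_V=\sum_{J\subset V}F_J$. Suppose that
$V=[s_1,s_1+h]$ with $h\ge(\eta N)^{-1}$. Divide $V$ into $K$ equal intervals,
and let $F_V=H_0+\dots+H_{K-1}$ be the corresponding splitting, from left to
right. The function
\[
P_\zeta(y)=m!\,c^{-1}h^{-m}\phi_\zeta(s_1+hy),\qquad0\le y\le1,
\]
depends linearly on $\zeta$. If $\zeta$ is in the spectrum of $H_\nu$, expand
$\phi_\zeta$ about the point $\sigma=s_1+hw$ of \eqref{plate}. On $V$ the terms
of order $j<m$ are at most $BN^{j-m}h^j\le B\eta h^m$, and \eqref{frozen}
applies to the Lagrange remainder. Hence
\begin{equation}\label{model}
\sup_{0\le y\le1}|P_\zeta(y)-(y-w)^m|\le C_B\,\eta
\quad\text{for some }w\in\Big[\frac\nu K,\frac{\nu+1}K\Big].
\end{equation}

\smallskip
\noindent\emph{Step 3: orthogonality.}
We claim that, with an absolute constant $C_0$,
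\begin{equation}\label{onestep}
\Big\|\sum_\nu H_\nu\Big\|_{2m}^{2m}\le C_0K^{m-1}\sum_\nu\|H_\nu\|_{2m}^{2m}.
\end{equation}
The left side is the sum of the integrals
$\int H_{\nu_1}\cdots H_{\nu_m}\overline{H_{\nu_1'}\cdots H_{\nu_m'}}$. Such an
integral vanishes unless $\zeta_1+\dots+\zeta_m=\zeta_1'+\dots+\zeta_m'$ for
some points of the respective spectra. In that case linearity and \eqref{model}
give
\begin{equation}\label{close}
\sup_{0\le y\le1}\Big|\sum_{i=1}^m(y-w_i)^m-\sum_{i=1}^m(y-w_i')^m\Big|
\le2mC_B\,\eta.
\end{equation}
The polynomial $\sum_i(y-w_i)^m$ determines the first $m$ power sums of the
$w_i$. By Newton's identities it determines the $w_i$ up to order. So
$w\mapsto\sum_i(\cdot-w_i)^m$ is a continuous injection of the compact set
$\{0\le w_1\le\dots\le w_m\le1\}$ into $C[0,1]$, and its inverse is uniformly
continuous. We can therefore fix $\eta$ so small that \eqref{close} forces
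$|w_i-w_i'|\le1/K$ after reordering, and hence $|\nu_i-\nu_i'|\le2$.

Consequently, once one of the $2m$ indices is prescribed, only $O(K^{m-1})$ of
the integrals are nonzero. Bounding each integrand by the mean of the $2m$-th
powers of the moduli of its factors gives \eqref{onestep}.

\smallskip
\noindent\emph{Step 4: iteration.}
Starting from $V_0$, apply \eqref{onestep} until the intervals are shorter than
$(\eta N)^{-1}$. This takes $k$ steps, where $K^k\le N$, and costs
$(C_0K^{m-1})^k\le N^{m-1+\eps}$ if we choose $K^\eps\ge C_0$. Each remaining
interval contains fewer than $1/\eta$ of the $J$, and H\"older's inequality
finishes the proof.
\end{proof}

\section{Local Smoothing}\label{smoothsec}

In this section $\gamma$ and $\chi$ are defined on $[0,1]$ and satisfy
\begin{equation}\label{nondeg}
\|\gamma'\|_{C^3}+\|\chi\|_{C^1}\le A,\qquad
|\det(\gamma',\gamma'',\gamma''')|\ge A^{-1}.
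\end{equation}
We prove Theorem \ref{smoothing} with a constant depending only on $A$, $p$ and
$\alpha$. It will matter later that $|\gamma|$ may be large and that $\chi$ need
not vanish at the endpoints. Implicit constants depend only on $A$ and on the
exponents involved.

Let $\beta\in C_0^\infty(\R^3\setminus\{0\})$ equal $1$ on
$\{1/2\le|\xi|\le2\}$, and write $\varphi(s)=\inn{\gamma(s)}{\xi}$. For
$\xi/\lambda\in\supp\beta$ we have
\begin{equation}\label{sizes}
|\varphi'|+|\varphi''|+|\varphi'''|\approx\lambda,\qquad
|\varphi^{(4)}|\lc\lambda.
\end{equation}

\medskip

\noindent\textbf{Decomposition of the multiplier.}
For integers $j,l\ge0$ put
\begin{gather*}
u=2^j\lambda^{1/3},\qquad v=2^l(\lambda u)^{1/2},\\
a_{j,l}(s,\xi)=\chi(s)\,\beta(\xi/\lambda)\,
\omega_j\big(\lambda^{-1/3}\varphi'(s)\big)\,
\omega_l\big((\lambda u)^{-1/2}\varphi''(s)\big).
\end{gather*}
Summing first in $l$, we see that these symbols add up to
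$\chi(s)\beta(\xi/\lambda)$. They vanish unless $u,v\lc\lambda$, so there are
$O(\log^2(2\lambda))$ of them, and it suffices to treat a single $a=a_{j,l}$.
We associate with it the two lengths
\[
r=v/\lambda,\qquad\delta=\max\{u/v,\,v^{-1/2}\}.
\]
Since $v\ge\lambda^{2/3}$ and $u/v=4^{-l}r$,
\begin{equation}\label{scales}
\lambda^{-1/3}\le r\lc1,\qquad\delta\le r,\qquad
\delta=u/v=r\ \text{ if }l=0.
\end{equation}
On $\supp a$ we have $|\varphi'|\le2u\le2\lambda r^2$ and
$|\varphi''|\le2v=2\lambda r$. Moreover, for a small constant $c_0>0$,
\begin{equation}\label{lower}
|\varphi'|\approx u\ \text{ if }j\ge1,\qquad
|\varphi''|\approx v\ \text{ if }l\ge1,\qquad
|\varphi'''|\approx\lambda\ \text{ if }r\le c_0
\end{equation}
there, the last by \eqref{sizes}. For an interval $J\subset[0,1]$ let $T_{J,t}$
be the operator with multiplier
\[
m_J(t,\xi)=\int_Je^{-it\varphi(s)}a(s,\xi)\,ds.
\]

\begin{lemma}\label{basic}
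Put $\kappa=\min\{u/v,1/u\}$. Then $\|T_{J,t}\|_{L^\infty\to L^\infty}\lc|J|$,
and for $h\in\{\delta,r,1\}$ and $t\ne0$,
\[
\sum_{J\in\cD(h)}|m_J(t,\xi)|\lc(1+|t|^{-1})\,\kappa.
\]
\end{lemma}

\begin{proof}
Since $\varphi'(s)$ and $\varphi''(s)$ are linear in $\xi$, $(*)$ shows that
$a(s,\cdot)$ is the Fourier transform of a measure of total variation $O(1)$.
This gives the first bound.

Fix $\xi$ and let $S=\{s:(s,\xi)\in\supp a\}$. We claim that $O(1)$ intervals of
length $u/v$ cover $S$. Let $s,s'\in S$ and let $c>0$ be small. If $r\le c_0$
and $|s-s'|\le c$, then \eqref{sizes} and \eqref{lower} give
\[
4v\ge|\varphi''(s)-\varphi''(s')|\gtrsim\lambda|s-s'|.
\]
So $O(1)$ intervals of length $r$ cover $S$, which is also obvious if $r>c_0$.
This is the claim for $l=0$. If $l\ge1$ and $|s-s'|\le cr$, then likewise
\[
4u\ge|\varphi'(s)-\varphi'(s')|\gtrsim v|s-s'|,
\]
and the claim follows.

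Thus the sum has $O(1)$ nonzero terms, each of size $O(u/v)$. If $j=0$ then
$u/v\le1/u$, and we are done. If $j\ge1$ then
\[
|a/\varphi'|\lc u^{-1},\qquad
|\partial_s(a/\varphi')|\lc u^{-1}(1+v/u+\lambda/v)\lc v/u^2.
\]
As $|S|\lc u/v$, one integration by parts gives $|m_J|\lc(|t|u)^{-1}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{smoothing}.}
Choose $\rho\in\mathcal S(\R)$ with spectrum in $[-1,1]$, with $\rho(0)=0$, and
with $|\rho|\ge1$ on $[1,2]$. Put $F_J(x,t)=\rho(t)T_{J,t}f(x)$, and let
$\cN_p(h)$ be the best constant in
\[
\Big(\sum_{J\in\cD(h)}\|F_J\|_{L^p(\R^4)}^p\Big)^{1/p}\le\cN_p(h)\|f\|_p,
\]
with a supremum if $p=\infty$. We have to estimate $\cN_p(1)$. Note that
$\kappa\le\min\{1/u,v^{-1/2}\}=(v\delta)^{-1}$ and that $\rho(t)/t$ is in $L^2$.
Lemma \ref{basic} and Plancherel's theorem therefore give
\begin{equation}\label{ends}
\cN_2(h)\lc(v\delta)^{-1},\qquad\cN_\infty(h)\lc h,\qquad h\in\{\delta,r,1\}.
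\end{equation}

The space-time Fourier transform of $F_J$ is
\[
\widehat f(\xi)\int_J\widehat\rho(\tau+\varphi(s))\,a(s,\xi)\,ds.
\]
So for each $\zeta=(\xi,\tau)$ in its support there is $\sigma\in J$ with
$(\sigma,\xi)\in\supp a$ and
\begin{equation}\label{spec}
|\tau+\varphi(\sigma)|\le1\le\lambda r\delta^2,\qquad
|\varphi'(\sigma)|\le2\lambda r\delta,\qquad
|\varphi''(\sigma)|\le2\lambda r.
\end{equation}
We apply Proposition \ref{orth} twice. Both times its hypothesis, with $B\lc1$,
is read off from \eqref{sizes}, \eqref{lower} and \eqref{spec}.

First let $r\le c_0$, and take $\phi_\zeta(s)=\lambda^{-1}(\tau+\varphi(s))$.
Since $\delta\le r$, the spectrum of $F_J$ lies in $\Theta_3(J)$ for
$J\in\cD(r)$. Hence
\begin{equation}\label{first}
\cN_6(1)\lc\lambda^\eps r^{-1/3}\cN_6(r).
\end{equation}
For $r>c_0$ this is just H\"older's inequality.

Next let $l\ge1$. Fix $V\in\cD(r)$, with left endpoint $s_1$, and take
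\[
\phi_\zeta(y)=(\lambda r^3)^{-1}\big(\tau+\varphi(s_1+|V|y)\big).
\]
An interval $J\in\cD(\delta)$ contained in $V$ corresponds to a $y$-interval $J'$
of length $\approx\delta/r$, and the spectrum of $F_J$ lies in $\Theta_2(J')$.
Summing over $V$ we obtain
\begin{equation}\label{second}
\cN_4(r)\lc\lambda^\eps(r/\delta)^{1/4}\cN_4(\delta).
\end{equation}
For $l=0$ this is trivial, since then $\delta=r$.

Interpolation in \eqref{ends} gives $\cN_4(\delta)\lc v^{-1/2}=(\lambda r)^{-1/2}$.
As $\delta\ge(\lambda r)^{-1/2}$, we find in turn
\begin{align*}
\cN_4(r)&\lc\lambda^{-3/8+\eps}r^{-1/8}&&\text{by \eqref{second}},\\
\cN_6(r)&\le\cN_4(r)^{2/3}\cN_\infty(r)^{1/3}\lc\lambda^{-1/4+\eps}r^{1/4}
&&\text{by interpolation},\\
\cN_6(1)&\lc\lambda^{-1/4+2\eps}r^{-1/12}\le\lambda^{-2/9+2\eps}
&&\text{by \eqref{first} and \eqref{scales}}.
\end{align*}
By \eqref{ends} we also have $\cN_2(1)\lc v^{-1/2}\le\lambda^{-1/3}$ and
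$\cN_\infty(1)\lc1$. Interpolating among $p=2,6,\infty$ gives
$\cN_p(1)\lc\lambda^{-\alpha(p)+2\eps}$. It remains only to add the
$O(\log^2(2\lambda))$ contributions.\qed

\section{Maximal Functions}\label{maxsec}

For $k\in\Z$ let $\cL_k$ have the multiplier
$\omega_0(2^{-k}|\xi|)-\omega_0(2^{1-k}|\xi|)$. By interpolation between $p=2$
and $p=\infty$,
\begin{equation}\label{LP}
\sum_k\|\cL_kf\|_p^p\lc\|f\|_p^p,\qquad2\le p<\infty.
\end{equation}
We first treat nondegenerate curves, keeping track of their distance from the
origin.

\begin{proposition}\label{maxnondeg}
Assume \eqref{nondeg}, and let $|\gamma|\le R$ with $R\ge1$. Then
$\|\cM f\|_p\lc R^{1/p}\|f\|_p$ for $4<p<\infty$.
\end{proposition}

\begin{proof}
We may take $R$ to be a power of two. Fix $\alpha$ with $1/p<\alpha<\alpha(p)$.
Let $g$ have spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, where
$\lambda\ge1/R$, and put $U(x,t)=\cA_tg(x)$. Then
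\[
\|U\|_{L^p(\R^3\times[1,2])}\lc\min\{1,\lambda^{-\alpha}\}\|g\|_p,
\]
by \S\ref{smoothsec} if $\lambda\ge1$ and by Minkowski's inequality otherwise.
The function $-R^{-1}\partial_tU$ is the sum of the averages of $\partial_ig$
with the cutoffs $\chi\gamma_i/R$, $i=1,2,3$, whose $C^1$ norms are $O(1)$. So
$\partial_tU$ obeys the same bound with an extra factor $R\lambda$. From
\[
\sup_{1\le t\le2}|U|^p\le\int_1^2\big(|U|^p+p|U|^{p-1}|\partial_tU|\big)\,dt
\]
and H\"older's inequality we get
\begin{equation}\label{localmax}
\big\|\sup_{1\le t\le2}|\cA_tg|\big\|_p
\lc(R\lambda)^{1/p}\min\{1,\lambda^{-\alpha}\}\|g\|_p.
\end{equation}

For $2^{-j}\le t\le2^{1-j}$, $j\in\Z$, write
$f=f^j+\sum_{2^k>1/R}\cL_{j+k}f$. Here $f^j$ is the convolution of $f$ with a
fixed Schwartz function dilated to the scale $2^{-j}R$. Since
$|t\gamma|\le2^{1-j}R$, we have $|\cA_tf^j|\lc M_{HL}f$, where $M_{HL}$ is the
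Hardy--Littlewood maximal operator. In the other terms we replace the supremum
over $j$ by an $\ell^p$ norm, rescale \eqref{localmax}, and use \eqref{LP}. This
yields
\[
\|\cM f\|_p\lc\Big(1+\sum_{k\in\Z}(2^kR)^{1/p}\min\{1,2^{-k\alpha}\}\Big)\|f\|_p
\lc R^{1/p}\|f\|_p.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{maximal}.}
The case $p=\infty$ is trivial. By a partition of unity we may suppose that
$\chi$ is supported in $[s_0-2h_0,s_0+2h_0]\subset I$, where $h_0$ is small,
depending on $\gamma$ and $s_0$. For $i=1,2,3$ let $n_i$ be the least $k$ for
which $\gamma'(s_0),\dots,\gamma^{(k)}(s_0)$ span a space of dimension $i$. Then
$1\le n_1<n_2<n_3\le n$. After a linear change of variables,
$\gamma^{(n_i)}(s_0)=n_i!\,e_i$, and then $\gamma_i^{(k)}(s_0)=0$ for
$1\le k<n_i$.

For $h=\pm2^{-j}h_0$, $j\ge0$, let
$D_h=\operatorname{diag}(h^{n_1},h^{n_2},h^{n_3})$. Let $\cA_t^h$ be the averages
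defined by the curve and cutoff
\[
\Gamma_h(y)=D_h^{-1}\gamma(s_0+h(1+y)),\qquad\chi_h(y)=\chi(s_0+h(1+y)),
\qquad0\le y\le1.
\]
Then
\begin{equation}\label{rescale}
\cA_tf=\sum_h|h|\,\big(\cA_t^h[f\circ D_h]\big)\circ D_h^{-1}.
\end{equation}
For $1\le k\le4$, the $i$-th component of $\Gamma_h^{(k)}$ is
$h^{k-n_i}\gamma_i^{(k)}(s_0+h(1+y))$. As $h\to0$ it tends uniformly to the
$k$-th derivative of $(1+y)^{n_i}$. This follows from Taylor's formula if
$k\le n_i$, and from $h^{k-n_i}\to0$ otherwise. In particular
\[
\det(\Gamma_h',\Gamma_h'',\Gamma_h''')\to
n_1n_2n_3\,(1+y)^{n_1+n_2+n_3-6}\prod_{i<i'}(n_{i'}-n_i)\ne0.
\]
So if $h_0$ is small, $\Gamma_h$ and $\chi_h$ satisfy \eqref{nondeg} uniformly in
$h$. Since $|\Gamma_h|\lc|h|^{-n}$, Proposition \ref{maxnondeg} and
\eqref{rescale} give, for $p>4$,
\[
\|\cM f\|_p\lc\sum_h|h|^{1-n/p}\|f\|_p.
\]
The series converges for $p>n$.\qed

\section{A supplement on $L^p$ regularity}\label{sobsec}

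For fixed $t$ only the case $m=2$ of Proposition \ref{orth} is available. Its
trivial extension from $L^4$ to $L^6$ would have the factor $N^{3+\eps}$, and
any smaller power suffices for Theorem \ref{sobolev}. We obtain one from a single
step of Karatsuba's argument for Vinogradov's mean value. That argument was
adapted to decoupling over $\mathbb Q_q$ in \cite{CHLMRY}; for the passage
through characteristic functions compare \cite[Theorem 1.1]{GGPRY}.

\begin{proposition}\label{six}
Under the hypotheses of Proposition \ref{orth} with $m=2$,
\[
\Big\|\sum_JF_J\Big\|_6^6\le C(\eps,B)\,N^{11/4+\eps}\sum_J\|F_J\|_6^6.
\]
\end{proposition}

\begin{proof}
Take $K$ to be a power of four. Steps 1, 2 and 4 of \S\ref{orthsec} apply as
before, now with $K^\eps\ge C_0\log K$, once \eqref{onestep} is replaced by
\begin{equation}\label{onestepsix}
\Big\|\sum_\nu H_\nu\Big\|_6^6\le C_0K^{11/4}\log K\sum_\nu\|H_\nu\|_6^6.
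\end{equation}
In proving this, all implicit constants are absolute. Define affine functions of
$\zeta$ by
\begin{gather*}
X=\tfrac K2\big(3P_\zeta(0)-4P_\zeta(\tfrac12)+P_\zeta(1)\big),\qquad
Y=K^2P_\zeta(0),\\
X_\nu=X-\nu,\qquad Y_\nu=Y-2\nu X+\nu^2.
\end{gather*}
If $P_\zeta(y)=(y-w)^2$, then $X_\nu=Kw-\nu$ and $Y_\nu=(Kw-\nu)^2$. So for small
$\eta$, \eqref{model} shows that $H_\nu=\Pi_\nu H_\nu$, where $\Pi_\nu$ has the
multiplier $\omega_0(X_\nu/2)\omega_0(Y_\nu/2)$.

Given sets $E_\nu$ of finite measure, put $g_\nu=\Pi_\nu\mathbf 1_{E_\nu}$ and
$g=\sum_{0\le\nu<K}g_\nu$. We shall show that
\begin{equation}\label{restricted}
\|g\|_4^4\lc K\sum_\nu|E_\nu|,\qquad
\|g\|_8^8\lc K^{9/2}\log K\sum_\nu|E_\nu|.
\end{equation}
A linear operator with bounds $A_4$ in $L^4$ and $A_8$ in $L^8$ on characteristic
functions has norm $O(A_4^{1/3}A_8^{2/3})$ on $L^6$, by the restricted form of
the Marcinkiewicz theorem \cite[Ch.~V, \S3]{SW}. Applied to
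$(f_\nu)\mapsto\sum\Pi_\nu f_\nu$, this turns \eqref{restricted} into
\eqref{onestepsix}.

By $(*)$, $\|g_\nu\|_\infty\lc1$ and $\|g_\nu\|_4^4\lc|E_\nu|$. On the spectrum
of $g_\nu$ we have $X=\nu+O(1)$ and $Y=X^2+O(1)$. Suppose that
$\zeta_1+\zeta_2=\zeta_3+\zeta_4$, with $\zeta_i$ in the spectrum of $g_{\nu_i}$,
and put $x_i=X(\zeta_i)$. Then $x_1+x_2=x_3+x_4$ and
$(x_1-x_2)^2=(x_3-x_4)^2+O(1)$. So the pairs $\{\nu_1,\nu_2\}$ and
$\{\nu_3,\nu_4\}$ agree up to $O(1)$. As in Step 3, for every set $\Lambda$ of
indices, $g_\Lambda=\sum_{\nu\in\Lambda}g_\nu$ satisfies
\begin{equation}\label{blocks}
\|g_\Lambda\|_4^4\lc\#\Lambda\sum_{\nu\in\Lambda}|E_\nu|.
\end{equation}
This contains the first half of \eqref{restricted}.

Now split the indices into $K^{1/2}$ blocks $\Lambda$ of $K^{1/2}$ consecutive
integers. By H\"older's inequality,
\[
\|g\|_8^8\le K^{3/2}\sum_\Lambda\int|g|^4|g_\Lambda|^4
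=K^{3/2}\sum_\Lambda\sum_{\nu_1,\dots,\nu_4}
\int g_{\nu_1}g_{\nu_2}\overline{g_{\nu_3}g_{\nu_4}}\,|g_\Lambda|^4.
\]
Fix $\Lambda$ and $\mu\in\Lambda$, and put $k_i=\nu_i-\mu$. A nonzero integral
requires an equality between two sums of four frequencies. Apply the affine
functions $X_\mu$ and $Y_\mu$ to it. On all the spectra $Y_\mu=X_\mu^2+O(1)$, and
on that of $g_\Lambda$ we have $X_\mu=O(K^{1/2})$. Hence
\[
k_1+k_2-k_3-k_4=O(K^{1/2}),\qquad k_1^2+k_2^2-k_3^2-k_4^2=O(K).
\]
The first relation allows $O(K^{3/2})$ values of $(k_1+k_2,k_3+k_4)$. Fix one,
and put $z_\pm=(k_1-k_2)\pm(k_3-k_4)$; these integers are $O(K)$ and determine
the $k_i$. The second relation confines $z_+z_-$ to an interval of length
$O(K)$. For each $z_-$ this leaves $O(K/(1+|z_-|))$ values of $z_+$. So there are
$O(K^{5/2}\log K)$ nonzero integrals, each of size $O(\|g_\Lambda\|_4^4)$.
Together with \eqref{blocks} this proves the second half of \eqref{restricted}.
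\end{proof}

\noindent\textbf{The dyadic pieces.}
Assume \eqref{nondeg}, and let $\cT_k=\cA_1\beta(2^{-k}D)$ for $k\ge1$. We show
that
\begin{equation}\label{dyadic}
\|\cT_k\|_{L^q\to L^q}\lc2^{-k/q},\qquad4<q<\infty.
\end{equation}
Use the decomposition of \S\ref{smoothsec} with $\lambda=2^k$, and put
$T=T_{[0,1],1}$. By Lemma \ref{basic} and interpolation,
\[
\sum_{J\in\cD(r)}\|T_{J,1}f\|_p^p\lc\kappa^2r^{p-2}\|f\|_p^p,\qquad2\le p<\infty.
\]
If $r\le c_0$, the spectrum of $T_{J,1}f$ lies in the plate $\Theta_2(J)$ defined
by $G=\gamma'/\lambda$. Propositions \ref{orth} and \ref{six}, or H\"older's
inequality if $r>c_0$, give
\[
\|T\|_{L^4\to L^4}^4\lc\kappa^2r^{1-\eps},\qquad
\|T\|_{L^6\to L^6}^6\lc\kappa^2r^{5/4-\eps}.
\]
Also $\|T\|_{L^\infty\to L^\infty}\lc1$. By interpolation there is
$\theta=\theta(q)>0$ with
\[
\|T\|_{L^q\to L^q}^q\lc\kappa^2r^{1+\theta}
=\lambda^{-1}(v/\lambda)^\theta\min\{u^2/v,\,v/u^2\}.
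\]
The pair $(u,v)$ determines $(j,l)$. Both $u$ and $v$ range in geometric
progressions, of ratios $2$ and $\sqrt2$, and $v\lc\lambda$. Taking $q$-th roots
and summing first in $u$ and then in $v$, we obtain \eqref{dyadic}.

\medskip

\noindent\textbf{Proof of Theorem \ref{sobolev}.}
We combine the pieces by the sharp function method of \cite[\S3]{PS} and
\cite{PRS}. Still assuming \eqref{nondeg}, we claim that for $4<p<\infty$ and
finite sequences $F=(f_k)_{k\ge1}$,
\begin{equation}\label{sum}
\Big\|\sum_k\cT_kf_k\Big\|_p\lc\Big(\sum_k2^{-k}\|f_k\|_p^p\Big)^{1/p}=:\|F\|_p.
\end{equation}
The right side is the $L^p$ norm for a fixed measure on $\R^3\times\mathbb N$.
Let $Q$ range over all cubes whose side $\ell_Q$ is a power of two, and let
$\osc_Qg$ be the mean oscillation of $g$ over $Q$. The Fefferman--Stein inequality
\cite{FS} states that $\|g\|_p\lc\|\sup_{Q\ni x}\osc_Qg\|_{L^p(dx)}$ for
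$g\in L^p$. So the left side of \eqref{sum} is at most a constant times
$\sum_{l\in\Z}\|S_lF\|_p$, where
\[
S_lF(x)=\sup\big\{\osc_Q(\cT_kf_k):\ Q\ni x,\ k\ge1,\
2^k\min\{\ell_Q,1\}=2^l\big\}.
\]

Fix $q\in(4,p)$. Since $S_lF\lc\sup_kM_{HL}(\cT_kf_k)$, \eqref{dyadic} gives
$\|S_lF\|_q\lc\|F\|_q$. We also have
\begin{equation}\label{bmo}
\|S_lF\|_\infty\lc2^{-|l|/q}\|F\|_\infty.
\end{equation}
To see this, let $|f_k|\le1$. For $l\le0$ we have $\ell_Q=2^{l-k}$, and it
suffices to note that $|\nabla\cT_kf_k|\lc2^k$. For $l>0$ let $E$ be the
$\ell_Q$-neighborhood of $Q-\gamma([0,1])$, so that $|E|\lc2^{k-l}|Q|$. By
H\"older's inequality and \eqref{dyadic}, the mean of $|\cT_k(f_k\mathbf 1_E)|$
over $Q$ is
\[
\lc2^{-k/q}(|E|/|Q|)^{1/q}\lc2^{-l/q}.
\]
On the other hand $|\cT_k(f_k\mathbf 1_{E^c})|\lc(2^k\ell_Q)^{-1}\le2^{-l}$ on
$Q$, by the decay of $\widehat\beta$. This proves \eqref{bmo}. By the
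Marcinkiewicz theorem the $L^p$ norm of the sublinear operator $S_l$ decays
geometrically in $|l|$, and \eqref{sum} follows.

For $\widehat f\in C_0^\infty$ apply \eqref{sum} to
$f_k=(1-\Delta)^{1/(2p)}\cL_kf$. Then $2^{-k}\|f_k\|_p^p\lc\|\cL_kf\|_p^p$, and
the low frequencies are harmless. By \eqref{LP},
$\|\cA_1f\|_{L^p_{1/p}}\lc\|f\|_p$, uniformly under \eqref{nondeg}.

For a curve of finite type we localize as in \S\ref{maxsec} and use
\eqref{rescale} with $t=1$. Interpolation between $L^p$ and $L^p_1$ gives
\[
\|g\circ D_h^{-1}\|_{L^p_{1/p}}\lc|h|^{-n/p}|\det D_h|^{1/p}\|g\|_{L^p_{1/p}}.
\]
Hence $\|\cA_1f\|_{L^p_{1/p}}\lc\sum_h|h|^{1-n/p}\|f\|_p$, and the series
converges for $p>n$.\qed

\end{document}
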